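# A Study of the Cosmic Expansion Histories Permitted by a Varying Brans-Dicke Parameter

Claude

*Autonomous unpublished manuscript*

**Abstract**

The expansion histories that generalized Brans-Dicke (BD) theory can produce without a ghost are determined, for an arbitrary BD parameter and an arbitrary potential. Each history, with its matter content, has a critical number $n_c$. The history can be realized if the present value of $-\dot G/(GH)$ is below $n_c$, and cannot be realized if it is above. An exact solution is constructed in the first case. For a flat universe with a standard early era, an exact sum rule bounds $n_c$ by a weighted integral of $\rho_d+P_d$ for the effective dark energy. It follows that solar-system bounds exclude a constant equation of state $w<-1.025$ in every such theory with a light scalar and a non-negative present potential. For zero potential, the time dependence of the BD parameter under the hybrid expansion law is obtained exactly, together with all its admissible parameter values.

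Keywords: Cosmology, Brans-Dicke theory, Scalar field, Gravitational constant, Phantom dark energy, Reconstruction.

PACS Numbers: 04.50.Kd, 98.80.-k, 98.80.Jk, 95.36.+x

## 1 Introduction

In generalized Brans-Dicke theory, a scalar field $\varphi$ sets the strength of gravity, and a function $\omega(\varphi)$ controls its response to matter. A varying $\omega$ allows a transition from decelerated to accelerated expansion [1]. Roy and Chowdhury [2] sought its time dependence for the hybrid scale factor $t^{\varepsilon}e^{\mu t}$ (see also [3]), with the present value of $\dot G/G$ as input. They assumed forms for $\varphi$ and $\omega$, and noted that their expressions do not solve the field equations.

The reconstruction of a theory from its expansion history, with a potential allowed, was developed in [4-6]. Those studies found that the reconstruction often fails at a finite redshift, where $\varphi$ or the scalar kinetic energy vanishes. This was shown for particular histories with a zero or constant potential [5, 6]. For an arbitrary potential, the constraints have mostly come from expansions about the present time [6-9], most recently in [10]. They permit phantom dark energy, $w<-1$, provided the poorly measured $\ddot G$ is chosen suitably, although the models needed appear contrived [11]. The closest precedent for the present method is that of Nesseris, Pantazis and Perivolaropoulos [12]. They treated the condition $\omega>0$ as a differential inequality, in order to exclude weaker gravity in the past on a $\Lambda$CDM background. Sapone and Arratia [13] have recently obtained a potential-independent bound in the different setting of a scalar coupled to dark matter.

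The present study decides, for any expansion history and any present value of $\dot G/G$, whether a ghost-free theory exists. Theorem 1 gives a necessary and sufficient condition, valid for any spatial curvature and for the whole range $\omega>-3/2$. It also gives an exact solution and the best possible lower bound on $G(z)$. Theorem 2 turns the condition into a sum rule, which limits phantom behaviour whatever the value of $\ddot G$. To the author's knowledge, both theorems are new. Theorem 3 solves exactly the potential-free dust problem posed in [2].

## 2 Theoretical Model

For a Friedmann-Robertson-Walker universe with curvature $k$ and potential $U$, the field equations are [5]

$$H^2+\frac{k}{a^2}+H\frac{\dot\varphi}{\varphi}-\frac{\omega}{6}\frac{\dot\varphi^2}{\varphi^2}=\frac{\rho+U}{3\varphi}\tag{1}$$

$$2\frac{\ddot a}{a}+H^2+\frac{k}{a^2}+\frac{\omega}{2}\frac{\dot\varphi^2}{\varphi^2}+2H\frac{\dot\varphi}{\varphi}+\frac{\ddot\varphi}{\varphi}=\frac{U-P}{\varphi}\tag{2}$$

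Here $8\pi G=1/\varphi$, and the units are fixed by $a_0=H_0=\varphi_0=1$. The matter is any conserved fluid with $\rho+P>0$. A vacuum energy can be absorbed in $U$.

The absence of ghosts means that $\varphi>0$ and that there is a real field $\psi$ with [5]

$$(2\omega+3)\left(\frac{d\varphi}{\varphi}\right)^2=4\,d\psi^2\tag{3}$$

A *ghost-free theory* is accordingly a pair of smooth functions $\varphi(\psi)>0$ and $U(\psi)$ on an interval. Points with $d\varphi/d\psi=0$ are regular and correspond to $\omega=\infty$, so general relativity is included. By the Bianchi identity, the scalar wave equation follows from (1), (2) and matter conservation wherever $\dot\psi\neq0$.

As in [2], the present variation of $G$ is described by

$$n=-\frac{1}{H_0}\left(\frac{\dot G}{G}\right)_{t=t_0}\tag{4}$$

Let a prime denote differentiation with respect to the comoving distance $\chi=\int_0^z dz/H$, and define

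$$x=1+z,\qquad y=\frac{x}{\sqrt{\varphi}}=x\sqrt{\frac{G}{G_0}},\qquad h=\frac{\rho+P}{2x^4}>0\tag{5}$$

A *history* is a smooth function $x(\chi)$ on an interval $[0,L)$, with $x'=H>0$, together with its matter content. Thus $h(\chi)$ is known. The initial data are $y(0)=1$ and $y'(0)=1+n/2$.

Subtracting three times (1) from (2), and using $d/dt=-x\,d/d\chi$, one gets

$$\frac{x''}{x}+k-\frac{x'\varphi'}{x\varphi}-\frac{\varphi''}{2\varphi}=hy^2+\frac{\omega}{2}\frac{\varphi'^2}{\varphi^2}$$

Adding $\tfrac34\varphi'^2/\varphi^2$ to both sides and using (3) gives

$$y''+ky-hy^3=\psi'^2\,y\tag{6}$$

This is the Einstein-frame Raychaudhuri equation, and the potential does not appear in it. Equations (1) and (3) become

$$U=\frac{x^4}{y^2}\left[3\frac{y'^2}{y^2}+3k-\psi'^2\right]-\rho,\qquad 2\omega+3=\frac{\psi'^2}{(x'/x-y'/y)^2}\tag{7}$$

Every ghost-free solution therefore gives a positive $y$ for which the left side of (6) is non-negative. Conversely, suppose that a smooth positive $y$ makes the left side strictly positive. Then (6) defines a strictly monotonic $\psi(\chi)$. Hence $\varphi=x^2/y^2$ and the $U$ of (7) are smooth, single-valued functions of $\psi$, and all the field equations hold.

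**The critical value of $n$.** Let $y_n$ be the solution of

$$y_n''+ky_n=hy_n^3,\qquad y_n(0)=1,\qquad y_n'(0)=1+n/2\tag{8}$$

Two elementary facts will be used.

*Comparison.* Let $y>0$ satisfy (6), and let $v>0$ satisfy the differential equation in (8). The ratio $u=y/v$ obeys

$$(v^2u')'=hv^4u(u^2-1)+\psi'^2v^2u\tag{9}$$

If $u\ge1$ and $u'>0$ at some point, then $v^2u'$ cannot decrease afterwards, so $u$ keeps increasing. The case $u\geq1$, $u'=0$ follows by lowering the slope of $v$ slightly and using continuous dependence on initial data. Thus the conditions $u\ge1$, $u'\ge0$ persist as long as $y$ and $v$ exist and $v>0$.

*Blow-up.* Suppose that $y''\ge cy^3$ with $c>0$ on $[\chi_1,\chi_1+\ell]$, and that $y(\chi_1)=y_1>0$ and $y'(\chi_1)\ge0$. Then $y'^2\ge\frac c2(y^4-y_1^4)$. Since $\int_1^\infty(s^4-1)^{-1/2}ds\le\pi/2$, integration gives

$$y_1\,\ell\,\sqrt c<3\tag{10}$$

This is a case of the Keller-Osserman estimate [14].

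A standard shooting argument can now be applied. Let $A$ be the set of $n$ for which $y_n$ reaches zero in $[0,L)$. Let $B$ be the set for which $y_n$ stays positive and diverges at some $\chi_b<L$. For all other $n$, the solution is positive on the whole of $[0,L)$.

The set $A$ is open, because zeros of $y_n$ are simple. It contains all sufficiently negative $n$, because $y_n''$ is bounded near $\chi=0$, uniformly in $n$, while $0<y_n\le1$.

The set $B$ is also open. On a compact neighbourhood of $\chi_b$ one has $hy^3-ky\ge cy^3$ for large $y$. Just before $\chi_b$, the solution is arbitrarily large and increasing. The same is true for nearby $n$, and (10) forces those solutions to diverge before $L$.

Moreover, $B$ contains all large $n$. Indeed, the inequality $y_n''\ge-|k|y_n$ then makes $y_n$ arbitrarily large and increasing at a fixed small $\chi$, and (10) applies again.

By comparison, any number larger than an element of $B$ belongs to $B$. Hence $B=(n_c,\infty)$ with $n_c$ finite. Since $A$ and $B$ are open and disjoint, $n_c$ belongs to neither. The critical solution $y_c=y_{n_c}$ is therefore positive on $[0,L)$. There are three cases.

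If $n>n_c$, comparison gives $y\ge y_n$ for any ghost-free solution. Hence $\varphi$ cannot remain positive up to and including $\chi_b$.

If $n=n_c$ and $\psi'\neq0$ somewhere, equation (9) with $v=y_c$ gives $u>1$ and $u'>0$ at some later point. These strict inequalities survive when $y_c$ is replaced by a solution of (8) with slightly larger $n$. That solution diverges, and so does $y$. Thus $\psi$ must be constant.

If $n<n_c$, put $\lambda=(n_c-n)/2$ and take

$$y=y_c\exp\left[-\lambda\int_0^\chi\frac{d\chi}{y_c^2}\right]\tag{11}$$

This function has the required initial data, and (9) gives $\psi'^2=\lambda^2y_c^{-4}+h(y_c^2-y^2)>0$. It is therefore an exact ghost-free solution, with

$$\omega=-\frac32+\frac{\lambda^2y_c^{-4}+h\,(y_c^2-y^2)}{2\left(x'/x-y_c'/y_c+\lambda y_c^{-2}\right)^2}\tag{12}$$

Finally, for $n<n_c$, let $\hat y_n$ equal $y_n$ up to its first zero, if there is one, and vanish afterwards. Comparison gives $y\ge\hat y_n$ for every ghost-free solution.

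To approach this bound, take $(1-\kappa)\hat y_n+\kappa y$, with $y$ from (11) and $\kappa>0$ small. The left side of (6) is concave in $y\ge0$, so it is strictly positive for this combination. If $\hat y_n$ has a corner, round it by composing $y_n$ with a smooth convex approximation of $\max(\cdot\,,0)$. This produces an arbitrarily small negative error near the corner, which the term proportional to $\kappa$ absorbs. Letting $\kappa\to0$ completes the proof of the following statement.

**Theorem 1.** *For any history and any curvature, the values of $n$ for which the solution of (8) stays positive and diverges before $L$ form an interval $(n_c,\infty)$, with $n_c$ finite.*

1. *If $n>n_c$, no ghost-free theory produces the history.*
2. *If $n=n_c$, the only possible solution has constant $\psi$, and is general relativity with a cosmological constant.*
3. *If $n<n_c$, the ghost-free theory given by (7), (11) and (12) produces the history. The infimum of $G(z)/G_0$ over all ghost-free solutions with this history and this $n$ is $(\hat y_n/x)^2$.*

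**A sum rule for dark energy.** Now let $k=0$ and $\rho=3\Omega_mx^3+3\Omega_rx^4$, with $\Omega_m>0$ and $\Omega_r\ge0$. Let the history extend to $z=\infty$. The effective dark energy is defined with the present value of $G$, as in [6]:

$$3H^2=\rho+\rho_d,\qquad -2\dot H=\rho+P+\rho_d+P_d,\qquad r=\frac{\rho_d+P_d}{\rho+P}\tag{13}$$

Thus $x''=hx^3(1+r)$. The history will be called *standard* if $|r|\le1/2$ at all sufficiently large $z$. This includes every model in which dark energy is negligible at early times.

Since $3\,dH^2/dx=(1+r)\,d\rho/dx$, both $H^2$ and $hx^4$ then lie between positive multiples of $x^N$. Here $N=4$ if $\Omega_r>0$, and $N=3$ otherwise. In particular, $L$ is finite. For any function $f$ and constant $c>0$, one also has

$$(x^2f')'\ge c\,hx^4\ \text{ at large }z\quad\Longrightarrow\quad f\to+\infty\tag{14}$$

Indeed, one integration bounds $x^2f'$ below by a positive multiple of $x^{1+N/2}$. Hence $df/dx$ exceeds a positive multiple of $1/x$.

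The first step is to show that $g=y/x$ is bounded for every positive solution of (6) on $[0,L)$. Where $y'<0$, convexity gives $y\le1$. Where $y'\ge0$, apply (10) to the interval over which $x$ doubles. Its length is of order $x^{1-N/2}$, and $h$ is of order $x^{N-4}$ on it. Hence $y$ is at most a constant times $x$.

The second step concerns the linear equation

$$\Psi''=3hx^2\,\Psi\tag{15}$$

Let $\Phi$ be its solution with $\Phi(0)=0$ and $\Phi'(0)=1$, which is positive and increasing for $\chi>0$. The ratio $f=\Phi/x$ satisfies $(x^2f')'=(2-r)hx^3\Phi$. The integral of the right side diverges, so $f$ eventually increases. Then (14) applies and gives $\Phi/x\to\infty$.

For $\ell<L$, the function $\Psi_\ell=\Phi\int_\chi^\ell\Phi^{-2}d\chi$ solves (15), with

$$\Psi_\ell(0)=1,\qquad\Psi_\ell(\ell)=0,\qquad\Psi_\ell'(\ell)=-1/\Phi(\ell)$$

By convexity, $0\le\Psi_\ell\le1-\chi/\ell$ on $[0,\ell]$. As $\ell\to L$, it increases to the unique solution $\Psi$ of (15) with $\Psi(0)=1$ and $\Psi(L)=0$. This solution is positive and decreasing, and it satisfies

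$$(\Psi x'-\Psi'x)'=-(2-r)\,hx^3\,\Psi\tag{16}$$

Since $\Psi x'-\Psi'x>0$, the integral $\int_0^L hx^3\Psi\,d\chi$ is finite.

In the third step, put $\delta=y-x$. Using $y^3-x^3-3x^2\delta=\delta^2(y+2x)$, equation (6) becomes, without approximation,

$$\delta''-3hx^2\delta=\psi'^2y+h\delta^2(y+2x)-hx^3r$$

Multiply by $\Psi_\ell$ and integrate over $[0,\ell]$. The left side gives $\delta(\ell)/\Phi(\ell)-n/2$. Its first term tends to zero as $\ell\to L$, because $\delta/x$ is bounded and $\Phi/x\to\infty$. On the right, monotone convergence applies to the non-negative terms and dominated convergence to the last one. The result is

$$S\equiv\int_0^\infty\frac{\Psi\,(\rho_d+P_d)}{(1+z)H}\,dz=n+2\int_0^L\Psi\left[\psi'^2y+h(y-x)^2(y+2x)\right]d\chi\tag{17}$$

The number $S$ depends only on the history, and the last integral is non-negative.

It remains to compare $S$ with $n_c$. Equation (17) also holds for $y_c$, with the term in $\psi'$ omitted. The function $g=y_c/x$ satisfies $g(0)=1$ and

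$$(x^2g')'=hx^4g\,(g^2-1-r)\tag{18}$$

Suppose that $|r|\le\theta\le1/2$ beyond some point. Two situations are then impossible beyond that point.

- If $g^2>1+\theta$ and $g'>0$, both inequalities persist. Then (14) makes $g$ unbounded, contrary to the first step.
- If $g^2<1-\theta$ and $g'<0$, the same holds for $y_n/x$ with $n$ slightly above $n_c$. By (18), that ratio keeps decreasing while it is positive, contrary to $n\in B$.

If $|r|\le\theta$ everywhere, it follows that $|g^2-1|\le\theta$. In this range $(g-1)^2(g+2)\le\theta^2$. Equation (16) gives $\int_0^Lhx^3\Psi\,d\chi\le\frac23(1+|\Psi'(0)|)$, so (17) yields

$$S-\tfrac43\left(1+|\Psi'(0)|\right)\theta^2\le n_c\le S\tag{19}$$

Suppose instead that $r\to0$ at large $z$, and fix a small $\theta>0$. The same two exclusions show that, at large $z$, $g^2$ cannot move away from the band $[1-\theta,1+\theta]$. It must enter the band, since otherwise (18) and (14), applied to $g$ or $-g$, would make $g$ unbounded. Hence $y_c/x\to1$.

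In this case, for $n<n_c$ and $0<\kappa<\inf y_c$, one may replace (11) by

$$y=y_c-\kappa\left(1-e^{-\lambda\chi/\kappa}\right)\tag{20}$$

This function is positive, has the required initial data, and satisfies $y''>hy_c^3\ge hy^3$. It also has $y/x\to1$. The following has thus been proved.

**Theorem 2.** *For a flat standard history, every ghost-free solution obeys (17). In particular,*

$$\int_0^\infty\frac{\Psi\,(\rho_d+P_d)}{(1+z)H}\,dz\ \ge\ -\frac{1}{H_0}\left(\frac{\dot G}{G}\right)_{t=t_0}\tag{21}$$

*with equality only for general relativity with a cosmological constant. If $|r|\le\theta\le1/2$ everywhere, this bound is sharp to first order in $\theta$, in the sense of (19). If $r\to0$ at early times, every $n<n_c$ is realized by a theory in which $G\to G_0$ at early times.*

The weight $\Psi$ can be compared with an elementary function. Suppose that $\rho_d\ge0$ and $P_d\le\rho_d$. From (13),

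$$(a^3)''-3hx^2a^3=a^5\left[\rho-3P+\tfrac12(5\rho_d-3P_d)\right]\ge0$$

Hence $a^3\Psi'-(a^3)'\Psi$ is non-increasing. It tends to zero at $L$, so it is non-negative. Thus $\Psi/a^3$ starts at 1 and does not decrease with $z$.

Now let $w=P_d/\rho_d$ satisfy $w\ge-1$ for $z<z_*$ and $w\le-1$ for $z>z_*$, where $z_*=0$ is allowed. Replacing $\Psi/a^3$ in $S$ by its value at $z_*$ can only increase the integral. That value is at least 1, so

$$S_0\equiv\int_0^\infty\frac{(1+w)\rho_d}{(1+z)^4H}\,dz<0\quad\Longrightarrow\quad n\le S\le S_0\tag{22}$$

**The hybrid law without a potential.** Consider the case $U=0$, $k=0$, $P=0$ of [2]. Adding three times (1) to (2) gives a known linear equation for $Y=a^2\varphi$ [6, 15]:

$$\frac{d}{dt}\left(a\dot Y\right)=3\Omega_m$$

Its solution is

$$Y=1-3\Omega_m\int_t^{t_0}\frac{\tau\,dt}{a},\qquad\tau=t+b,\qquad b=\frac{2+n}{3\Omega_m}-t_0\tag{23}$$

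Equation (1) then gives $\dot\psi^2=3\Omega_m\Delta/(aY^2)$ and

$$\omega(t)=-\frac32+\frac{6\Omega_m\,a\,\Delta}{(3\Omega_m\tau-2\dot aY)^2},\qquad\Delta=\frac{9\Omega_m\tau^2}{4a}-Y\tag{24}$$

Differentiation gives

$$\dot\Delta=\frac{3\Omega_m\tau}{4a}(2-3H\tau),\qquad\frac{\dot\varphi}{\varphi}=\frac{3\Omega_m\tau-2\dot aY}{aY}\tag{25}$$

Take $a=(t/t_0)^\varepsilon e^{\mu(t-t_0)}$ with the values used in [2], namely $t_0=1.016$, $\varepsilon=0.4644$ and $\mu t_0=0.5515$. The integral in (23) is then a combination of incomplete gamma functions. Two of its constants are needed:

$$I_j=\int_0^{t_0}\frac{t^jdt}{a}=t_0^{\,j+1}e^{\mu t_0}\sum_{i=0}^\infty\frac{(-\mu t_0)^i}{i!\,(i+j+1-\varepsilon)},\qquad I_0=2.752,\quad I_1=0.844$$

With $J=t_0I_0-I_1=1.952$, one has

$$Y|_{t=0}=1-3\Omega_m(I_1+bI_0)=1-(2+n)I_0+3\Omega_mJ$$

A ghost-free solution on $(0,t_0]$ requires $Y>0$ and $\Delta\ge0$, with $\Delta>0$ wherever $\dot\varphi\ne0$. Hence $\tau$ cannot vanish, and there are two cases.

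If $\tau<0$, then $Y\ge1$, and (25) gives $\dot\Delta<0$ and $\dot\varphi<0$. The solution is therefore ghost-free exactly when $\Delta(t_0)>0$, that is, when $2+n<-2\sqrt{\Omega_m}$.

If $\tau>0$, then $b\ge0$, and $Y|_{t=0}\ge0$ gives $\Omega_m\le1/(3I_1)<0.40$. The conditions at $t=t_0$ and $t=0$ read

$$2\sqrt{\Omega_m}<2+n\le\frac{1+3\Omega_mJ}{I_0}$$

This interval is empty for $\Omega_m$ between the two values $\left(I_0\pm\sqrt{I_0^2-3J}\right)^{-2}$, which are $\Omega_*=0.0606$ and $0.48$. Thus $\Omega_m<\Omega_*$ is necessary.

These conditions are also sufficient. They give $Y>0$ and $b>1.6$. Since $H\ge1$ in the past, $H\tau>1.6$, so $\dot\Delta<0$ and $\Delta>0$ throughout.

To check that $\omega$ is a single-valued function of $\varphi$, put $Z=Y-3\Omega_m\tau/(2\dot a)$. The deceleration parameter obeys $q<1/\varepsilon-1<1.16$, so

$$\dot Z=\frac{3\Omega_m}{2\dot a}\left[(2-q)H\tau-1\right]>0$$

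As $t\to0$, $\dot a\to\infty$ and $Z\to Y|_{t=0}\ge0$. Hence $Z>0$, and (25) gives $\dot\varphi<0$.

**Theorem 3.** *With dust, $k=0$ and $U=0$, the hybrid law of [2] is produced on $(0,t_0]$ by a ghost-free theory if and only if one of the following holds:*

$$n<-2-2\sqrt{\Omega_m}\tag{26}$$

$$\Omega_m<\Omega_*\quad\text{and}\quad-2+2\sqrt{\Omega_m}<n\le-2+\frac{1+3\Omega_mJ}{I_0}\tag{27}$$

*In both cases $\varphi$ decreases strictly with time, and (23) and (24) determine $\omega(t)$ and $\omega(\varphi)$ uniquely along the solution.*

## 3 Results

*The $\Lambda$CDM history.* Here $r=0$, so (19) gives $n_c=0$. A ghost-free theory with exactly this expansion and matter density cannot have a presently decreasing $G$. If $\dot G$ vanishes today, the scalar field has been constant at all earlier times, whatever its potential.

*Constant phantom equation of state.* Let $w=-1-\beta$ with $\beta>0$, and write $\Omega_d=1-\Omega_m-\Omega_r>0$. Then $\rho_d=3\Omega_dx^{-3\beta}$ and $H\le x^2$, so (22) gives

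$$\frac{1}{H_0}\left(\frac{\dot G}{G}\right)_{t=t_0}\ge\frac{3\beta\,\Omega_d}{5+3\beta}\tag{28}$$

At the present time, equation (1) reads $\omega_0n^2/6=\Omega_d+n-U_0/3$. For a light scalar, the Cassini measurement requires $\omega_0>4\times10^4$ [6, 16]. With $U_0\ge0$ and $\Omega_d=0.7$, this gives $-n<0.0103$. Equation (28) then requires

$$w>-1.025\tag{29}$$

If the lunar ranging limit is read as $|n|\le2\times10^{-4}$, as in [10], the bound becomes $w>-1.0005$. The low-redshift conditions of [8, 10] allow much lower values of $w$ through the choice of $\ddot G$. Theorem 2 shows that, if such a value of $w$ is maintained, every choice fails at a finite redshift.

*Crossing of $w=-1$.* When $\dot G$ vanishes today, inequality (21) requires every phantom epoch to be outweighed by a non-phantom one. For small departures from $\Lambda$CDM, the balance can be estimated with the $\Lambda$CDM weight. Neglecting radiation, a series solution of (15) gives

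$$\Psi\propto a^p\,{}_2F_1\!\left(\frac p3,\frac{p+1}3;1+\frac{\sqrt{73}}6;-\frac{\Omega_d}{\Omega_m}a^3\right),\qquad p=\frac{1+\sqrt{73}}4\tag{30}$$

The same radical is known from $f(R)$ models with a prescribed expansion [17]. Table-1 lists values of (30) for $\Omega_m=0.3$. For $w=w_0+w_a(1-a)$, Simpson's rule applied to these values gives the first-order estimate

$$n_c\approx3\Omega_d\int_0^1(1+w)\frac{\Psi\,da}{aH}\approx0.83\,(1+w_0)+0.21\,w_a\tag{31}$$

The two terms nearly cancel for the DESI DR2 fit $(w_0,w_a)\approx(-0.84,-0.62)$ [18]. The criterion is therefore relevant to present data. No verdict on that fit is claimed here, because the second-order terms omitted from (31) can decide the sign.

*The hybrid law.* Both (26) and (27) require $n<-1.5$. Hence $\omega_0=6(1+n-\Omega_m)/n^2$ is negative in every ghost-free solution without a potential. For $\Omega_m=0.3$, the condition is $\dot G/G>3.1H_0$. Of the 34 values of $n$ tabulated in [2], only the last four are admissible. None of the entries with large positive $\omega_0$ corresponds to a ghost-free solution on $(0,t_0]$.

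## 4 Conclusion

Whether a varying BD parameter can produce a given cosmic expansion has been reduced to one inequality between the present value of $\dot G/G$ and a number determined by that expansion and its matter content. When the inequality holds, the scalar field, the potential and the BD parameter are given by an exact solution of the field equations. This removes the limitation stated in [2]. When it fails, no potential or coupling function can repair the model, which extends the results of [5, 6] from particular potentials to all of them. The sum rule (17) adds a restriction on phantom dark energy that an expansion about the present time cannot detect.

The necessary conditions in Theorems 1 and 2 use only the sign of $\psi'^2$. They therefore hold also for several scalar fields with a positive kinetic matrix in the Einstein frame. They do not cover derivative self-interactions, or scalars that couple differently to different kinds of matter.

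The existence statements concern the homogeneous background. The potentials constructed need not be positive or natural, and the growth of perturbations may restrict them further. A numerical solution of (8) for the histories allowed by current data, which has not been attempted here, would turn Theorem 1 into an observational test of the whole class of theories.

**Table-1: The weight (30) for flat $\Lambda$CDM with $\Omega_m=0.3$, evaluated by hand**

| $a$ | $H/H_0$ | $\Psi$ | $\Psi/(aH)$ |
|---|---|---|---|
| 1 | 1 | 1 | 1 |
| 0.75 | 1.188 | 0.638 | 0.717 |
| 0.50 | 1.761 | 0.290 | 0.329 |
| 0.25 | 4.461 | 0.060 | 0.054 |
| 0 | $\infty$ | 0 | 0 |
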